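\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbf{D}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Testing Ultrametrics and Tree Metrics, Optimally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\cO(\epsilon^{-4/3})$ \emph{non-adaptive} queries suffice to distinguish an $n\times n$ ultrametric from a matrix in which $\epsilon n^2$ distances must be changed to obtain one. The same holds for tree metrics. Both testers have one-sided error. The best earlier bound was $\widetilde\cO(\epsilon^{-2})$, even for adaptive algorithms (Bao, Kannan, and Waingarten, SODA '25). Our bound meets the $\Omega(\epsilon^{-4/3})$ lower bound for non-adaptive testers, so it determines the non-adaptive query complexity of both problems up to a constant factor. With two rounds of queries we need only $\cO(\epsilon^{-1}\log(1/\epsilon))$ entries, which is within one logarithmic factor of optimal for any number of rounds.

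Earlier testers read a full principal submatrix. Ours reads a small square together with a staircase of thin blocks, and its analysis adapts the rebasing idea developed for matrix rank (Balcan, Li, Woodruff, and Zhang, SODA '19). The main structural ingredient bounds the distance to ultrametrics by a weighted count of violating triples, with no loss in the number of distinct distances. It also gives a tight removal lemma: a matrix that is $\epsilon$-far from ultrametrics has $\Omega(\epsilon^2n^3)$ violating triples.
\end{abstract}

\section{Introduction}
Trees are a basic model for distance data in phylogenetics, taxonomy and hierarchical clustering~\cite{ABFPT,AC}. A \emph{tree metric} records path lengths in a weighted tree. An \emph{ultrametric} is the special case that records the heights at which points merge in a hierarchical clustering. Fitting such a model to a matrix with few changed entries has been studied intensively~\cite{CFLM,Kip,CG,CDKP}. We consider the question that precedes fitting: after reading only a few entries, can we tell whether the matrix has this structure or is far from it? Parnas and Ron~\cite{PR} posed the question in the framework of property testing and showed that the number of entries need not depend on the size of the matrix.

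The right dependence on the distance parameter $\epsilon$ has remained open. The testers of~\cite{PR} make $\cO(\epsilon^{-6})$ queries. Bao, Kannan, and Waingarten~\cite{BKW} showed that $\widetilde\Theta(1/\epsilon)$ sampled \emph{points} are necessary and sufficient. Reading all distances among these points takes $\widetilde\cO(\epsilon^{-2})$ queries, while their lower bound for non-adaptive one-sided testers is $\Omega(\epsilon^{-4/3})$. The recent account of Tan and Teske~\cite{TT} still records $\widetilde\cO(\epsilon^{-2})$ for ultrametrics, and we know of no better bound that uses adaptivity. This paper closes the gap.

\subsection{Problem Setup, Related Work, and Our Results}
The input is a symmetric matrix $\D$ with zero diagonal, indexed by a set $X$ of $n$ points. A query returns one entry $\D(u,v)$. The matrix is \emph{$\epsilon$-far} from a property if every matrix with that property differs from it on at least $\epsilon n^2$ unordered pairs. An algorithm is \emph{non-adaptive} if it chooses all queries before seeing any answer. The notation $\widetilde\cO$ hides powers of $\log(1/\epsilon)$, and none of our query bounds depends on $n$. Table~\ref{tab:results} lists the results.

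\begin{table}[t]
\centering
\caption{Query complexity of testing ultrametrics and tree metrics. The upper bounds have one-sided error. The lower bounds allow two-sided error and use an instance from~\cite{GR}.}
\label{tab:results}
\medskip
\begin{tabular}{c||c|c|c}
\hline
Queries & Previous upper bound & This paper & Lower bound\\
\hline\hline
Non-adaptive & $\widetilde\cO(\epsilon^{-2})$ \cite{BKW} & $\cO(\epsilon^{-4/3})$ & $\Omega(\epsilon^{-4/3})$ (see \cite{GR,BKW})\\
\hline
Adaptive & $\widetilde\cO(\epsilon^{-2})$ \cite{BKW} & $\cO(\epsilon^{-1}\log(1/\epsilon))$, two rounds & $\Omega(\epsilon^{-1})$\\
\hline
\end{tabular}
\end{table}

\head{Ultrametric Testing.}
Our main result determines the non-adaptive complexity.

\head{Theorems \ref{thm:main} and \ref{thm:lower}} (Informal)\textbf{.}
\emph{Ultrametrics can be tested with one-sided error using $\cO(\epsilon^{-4/3})$ non-adaptive queries and $\widetilde\cO(\epsilon^{-4/3})$ time. Every non-adaptive tester needs $\Omega(\epsilon^{-4/3})$ queries.}

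\medskip
The closest earlier result concerns matrices with only two distinct distances. Such a matrix is an ultrametric exactly when its short pairs form a disjoint union of cliques. Goldreich and Ron~\cite{GR} showed that the exponent of $1/\epsilon$ for this graph property is $4/3$ without adaptivity and $1$ with it. Our lower bound is their argument, included for completeness and to cover tree metrics. The upper bound is the new part: a hierarchy of arbitrary depth is no harder to test than a single partition.

\head{Results for Adaptive Algorithms.}
One further round of queries lowers the exponent to $1$.

\head{Theorems \ref{thm:adaptive} and \ref{thm:adaptivelower}} (Informal)\textbf{.}
\emph{Ultrametrics can be tested with one-sided error using $\cO(\epsilon^{-1}\log(1/\epsilon))$ queries in two rounds. Every tester needs $\Omega(1/\epsilon)$ queries.}

\medskip
We do not know whether the logarithm in the adaptive bound can be removed.

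\head{Tree Metric Testing.}
We allow several points to occupy the same vertex of the tree. Some such convention is needed, since the strict version of the problem requires $\Omega(\sqrt n)$ queries~\cite{PR}; see the discussion in~\cite{TT}.

\head{Theorem \ref{thm:tree}} (Informal)\textbf{.}
\emph{All four query bounds above also hold for tree metrics.}

\subsection{Our Techniques}
A tester that reads a full submatrix on the required $\Omega(1/\epsilon)$ points cannot beat $\epsilon^{-2}$. Rank testing faced the same barrier. Balcan, Li, Woodruff, and Zhang~\cite{BLWZ}, building on~\cite{LWW}, passed it with two ideas. The first is to read a \emph{staircase} of nested blocks with equal area and different shapes, so that some block suits the way the violations are distributed among the rows. The second is \emph{rebasing}: a partial witness that is awkward to observe is exchanged for a better placed one, and the exchanges cannot continue forever. We use both, with violating triples in place of nonsingular submatrices.

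One might try instead to apply the two-valued tester of~\cite{GR} to each threshold graph of $\D$. The difficulty is that all of these graphs can be much closer to unions of cliques than $\D$ is to an ultrametric. Split the points into $g$ equal groups, and split each group into two equal sides. In group $i$, put distance $2i-1$ between the sides and $2i$ within a side. Put distance $2g+1$ between groups. Then $\D$ is $\Omega(1/g)$-far from ultrametrics, yet each threshold graph is $\cO(1/g^2)$-close to a union of cliques. We therefore organize violations by the \emph{cardinality} of a ball and not by its radius.

\head{Repairing All Levels at Once.}
In a violating triple, one point $w$ is strictly closer to both others than they are to each other. Give the triple weight $1/b$, where $b$ is the number of points in the smallest ball around $w$ that contains it. We show that the distance to ultrametrics is at most a constant times the total weight. The proof keeps a pair only if its two balls nearly coincide at \emph{every} radius that contains the pair. This makes the surviving graphs nested, and each discarded pair is charged only once. Comparing neighborhoods in this way is the agreement technique from correlation clustering~\cite{CLMNPT,AW}, which has also been used to fit ultrametrics~\cite{CFLM,CDKP}. Our lemma charges the repair to a quantity that a tester can sample, and the adaptive tester follows almost at once.

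\head{Rebasing Argument + Balanced Triples.}
Non-adaptive queries need more. Many violating triples may share a few points, and then a small random square misses all of them. Suppose that a triple centered at $w$ contains a point $u$ whose ball of the same radius is much larger than that of $w$. Then most points of the larger ball form a violating triple with $u$ and $w$, now centered at $u$. We can therefore rebase from $w$ to $u$ and obtain many violations at a larger cardinality. At an extremal cardinality this move cannot gain much. There, at least half of the triples have three small balls, which limits how many triples can share a point or a pair.

\head{Square and Staircase.}
If most of these triples avoid heavily used points, a square of side $\epsilon^{-2/3}$ contains one. Otherwise one block of a staircase does. A square combined with thin rectangles is also the shape of the two-valued tester in~\cite{GR}. Our staircase needs area only about $\epsilon^{-5/4}$. This polynomial slack absorbs the losses from rebasing and pigeonholing, so the final bound has no logarithmic factor.

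\section{Preliminaries}
We write $f\lesssim g$, or $g\gtrsim f$, when $f\le Cg$ for an absolute constant $C$. Constants are not optimized. There are fewer than $n^2/2$ pairs, so we assume $\epsilon\le1/2$.

Three distinct points form a \emph{violating triple} if exactly one of their three distances attains the maximum. A matrix is an \emph{ultrametric} if it has no violating triple. In Sections~\ref{sec:nonadaptive} and~\ref{sec:adaptive} we allow negative entries, because Section~\ref{sec:tree} needs them. This does not affect the distance of a nonnegative input, since replacing the negative entries of an ultrametric by $0$ leaves an ultrametric.

A matrix $\D$ is a \emph{tree metric} if $X$ can be mapped to the vertices of a tree with nonnegative edge lengths so that $\D$ gives the path lengths. Every nonnegative ultrametric is a tree metric. Every tree metric satisfies the triangle inequality and the four-point condition~\cite{Bun}: for all $u,v,x,y\in X$, not necessarily distinct,
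\begin{equation}\label{eq:four}
\D(u,v)+\D(x,y)\le\max\{\D(u,x)+\D(v,y),\ \D(u,y)+\D(v,x)\}.
\end{equation}

A \emph{level} is a value taken by an off-diagonal entry of $\D$. For a level $r$, let
\[
B(u,r)=\{u\}\cup\{v\ne u:\D(u,v)\le r\},\qquad b(u,r)=|B(u,r)|.
\]
For $\sigma>0$, let $N_\sigma(u)$ be the largest ball $B(u,r)$ with at most $\sigma n$ points, or the empty set if there is none. Balls around $u$ are nested, so $N_\sigma(u)$ contains every such ball. A \emph{scale} is one of the numbers $1,\frac12,\frac14,\dots$. The Jaccard distance $J(A,A')=|A\triangle A'|/|A\cup A'|$ satisfies the triangle inequality on nonempty finite sets~\cite{LW}.

We use the second moment method in the following form. Let $\cF\subseteq X^3$ have density $f=|\cF|/n^3>0$. For a nonempty $I\subseteq\{1,2,3\}$, let $\lambda_I$ be the largest probability of lying in $\cF$ when the coordinates in $I$ are fixed and the others are independent and uniform. In particular $\lambda_{123}=1$.

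\begin{lemma}\label{lem:second}
Draw three lists of independent uniform points, of lengths $s_1,s_2,s_3$. The probability that their Cartesian product misses $\cF$ is at most
\[
\sum_{\emptyset\ne I\subseteq\{1,2,3\}}\frac{\lambda_I}{f\prod_{i\in I}s_i}.
\]
\end{lemma}
\begin{proof}
Let $Z$ count the index triples whose points lie in $\cF$, so $\bbE Z=fs_1s_2s_3$. Two index triples that differ in all three positions are independent. Two that agree exactly in the positions $I\neq\emptyset$ both succeed with probability at most $f\lambda_I$, and there are at most $s_1s_2s_3\prod_{i\notin I}s_i$ such ordered pairs. Hence $\mathsf{Var}[Z]\le\bbE Z\cdot\sum_I\lambda_I\prod_{i\notin I}s_i$. Now use $\Pr[Z=0]\le\mathsf{Var}[Z]/(\bbE Z)^2$.
\end{proof}

\section{Non-Adaptive Ultrametric Testing}\label{sec:nonadaptive}

\begin{problem}[Ultrametric Testing with Parameter $(n,\epsilon)$]\label{prob:ultra}
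A symmetric matrix $\D\in\mathbb R^{n\times n}$ with zero diagonal is promised to satisfy one of the following:
\begin{itemize}
\item[$\mathsf{H0.}$] $\D$ is an ultrametric;
\item[$\mathsf{H1.}$] $\D$ is $\epsilon$-far from ultrametrics.
\end{itemize}
Reading as few entries as possible, accept always under $\mathsf{H0}$ and reject with probability at least $0.9$ under $\mathsf{H1}$.
\end{problem}

\subsection{Positive Results}
Let $C$ be a sufficiently large absolute constant, and put $s=\lceil C\epsilon^{-2/3}\rceil$ and $Q=\lceil C\epsilon^{-5/4}\rceil$. Our query pattern is
\[
\cQ=\bigl\{(i,j)\in\{1,\dots,Q\}^2:\ \max\{i,j\}\le s\ \text{ or }\ ij\le Q\bigr\}.
\]
The first condition gives the square. The second gives the staircase, which contains every block $\{1,\dots,a\}\times\{1,\dots,a'\}$ of area at most $Q$.

\begin{algorithm}[ht]
\caption{Non-adaptive testing of ultrametrics}\label{alg:main}
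\begin{algorithmic}[1]
\State For each $a\in\{1,2,3\}$, draw independent uniform points $x^{a}_1,\dots,x^{a}_Q$ from $X$.
\State For all $a<a'$ and $(i,j)\in\cQ$ with $x^a_i\ne x^{a'}_j$, query $\D(x^a_i,x^{a'}_j)$.
\State Reject if the two points of some queried pair are joined by a path of queried pairs that all have strictly smaller values. Otherwise accept.
\end{algorithmic}
\end{algorithm}

The number of queries is at most
\[
3\bigl(s^2+Q(1+\ln Q)\bigr)=\cO\bigl(\epsilon^{-4/3}+\epsilon^{-5/4}\log(1/\epsilon)\bigr)=\cO(\epsilon^{-4/3}).
\]
The algorithm rejects whenever it has queried all three pairs of a violating triple. To show that this happens under $\mathsf{H1}$, we first find a large, well-spread family of such triples.

\begin{definition}[Wedge]
A \emph{wedge} is an ordered triple $(w,u,v)$ of distinct points with
\[
\D(u,v)>r:=\max\{\D(w,u),\D(w,v)\}.
\]
Its \emph{center} is $w$, its \emph{ends} are $u$ and $v$, and its \emph{radius} is $r$. Its \emph{size} is $b(w,r)$ and its \emph{weight} is $1/b(w,r)$. We write $\Phi$ for the total weight of all wedges.
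\end{definition}

Each violating triple gives exactly two wedges, one for each order of the ends.

\begin{definition}[Scale Profile]
For a scale $\sigma$, let $\cW(\sigma)$ be the set of wedges of size at most $\sigma n$, and let $M(\sigma)=|\cW(\sigma)|/n^3$.
\end{definition}

Both ends of a wedge in $\cW(\sigma)$ with center $w$ lie in $N_\sigma(w)$. Therefore
\begin{equation}\label{eq:trivial}
M(\sigma)\le\sigma^2.
\end{equation}

\begin{lemma}[Repair]\label{lem:repair}
There is an ultrametric that differs from $\D$ on at most $212\,\Phi$ pairs.
\end{lemma}
\begin{proof}
Call a pair $\{u,v\}$ \emph{stable} if, at every level $r\ge\D(u,v)$,
\[
|B(u,r)\setminus B(v,r)|\le\tfrac1{10}b(u,r)\qquad\text{and}\qquad|B(v,r)\setminus B(u,r)|\le\tfrac1{10}b(v,r).
\]
Let $U$ be the number of unstable pairs. Suppose that the first inequality fails at a level $r\ge\D(u,v)$. Every $x\in B(u,r)\setminus B(v,r)$ is distinct from $u$ and $v$, and it gives a wedge $(u,v,x)$ of size at most $b(u,r)$. These wedges have total weight more than $1/10$, and their first two coordinates determine the pair. Hence
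\begin{equation}\label{eq:unstable}
U\le10\,\Phi.
\end{equation}

Say that $u$ is \emph{damaged} at level $r$ if more than $b(u,r)/10$ points of $B(u,r)$ form an unstable pair with $u$. Say that $u$ is \emph{alive} at level $r$ if it is not damaged at any level $r'\ge r$. Let $H_r$ be the graph on $X$ whose edges are the stable pairs $\{u,v\}$ with $\D(u,v)\le r$ and both points alive at $r$. These graphs increase with $r$. For $u\ne v$, let $\D'(u,v)$ be the lowest level at which $u$ and $v$ are connected in $H_r$, or the highest level if they are never connected. The component partitions are nested, so $\D'$ is an ultrametric. We count the pairs on which it differs from $\D$.

\head{Case (i). $\D'(u,v)>\D(u,v)$.}
Put $r=\D(u,v)$. The pair is not an edge of $H_r$. So either it is unstable, or one of its points, say $u$, is damaged at some level at least $r$. In the latter case $v\in B(u,r_u)$, where $r_u$ is the highest level at which $u$ is damaged. By definition, $b(u,r_u)$ is less than ten times the number of unstable pairs containing $u$. Summing over $u$ and using~\eqref{eq:unstable}, this case covers at most $U+20U\le210\,\Phi$ pairs.

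\head{Case (ii). $\D'(u,v)<\D(u,v)$.}
Put $r=\D'(u,v)$. This is not the highest level, so $u$ and $v$ are joined by a path in $H_r$. All points of the path are alive at $r$. Write $B_x=B(x,r)$, and let $S_x$ consist of $x$ and the points of $B_x$ that form a stable pair with $x$. Stability gives
\begin{equation}\label{eq:stable}
J(B_x,B_w)\le\tfrac15\quad\text{and}\quad|B_w|\le\tfrac{10}9|B_x|\qquad\text{for all }w\in S_x.
\end{equation}
If $x$ is alive at $r$, then $|B_x\setminus S_x|\le|B_x|/10$. Thus any $x,y$ that are alive at $r$ satisfy
\begin{equation}\label{eq:common}
|S_x\cap S_y|\ge|B_x\cap B_y|-\frac{|B_x|+|B_y|}{10}\ge\Bigl(\frac45-J(B_x,B_y)\Bigr)|B_x\cup B_y|.
\end{equation}

We claim that $J(B_u,B_y)\le2/5$ for every $y$ on the path. This holds for $y=u$. If it holds for the predecessor of $y$, then~\eqref{eq:stable} and the triangle inequality give $J(B_u,B_y)\le3/5$. By~\eqref{eq:common}, there is a point $w\in S_u\cap S_y$. Applying~\eqref{eq:stable} twice through $w$ improves the bound to $2/5$, which proves the claim.

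Taking $y=v$ in the claim,~\eqref{eq:common} gives $|S_u\cap S_v|\ge\frac25|B_u|$. Since $\D(u,v)>r$, every $w\in S_u\cap S_v$ is distinct from $u$ and $v$. Both $(w,u,v)$ and $(w,v,u)$ are wedges of size at most $|B_w|\le\frac{10}9|B_u|$. The wedges with ends $\{u,v\}$ therefore have total weight at least $2\cdot\frac25\cdot\frac9{10}>\frac12$. So this case covers at most $2\Phi$ pairs.
\end{proof}

\begin{lemma}\label{lem:scales}
If $\D$ is $\epsilon$-far from ultrametrics, then
\[
\sum_{\text{scales }\sigma>\epsilon/2000}\frac{M(\sigma)}{\sigma}\ge\frac{\epsilon}{1000}.
\]
\end{lemma}
\begin{proof}
A wedge of size in $(\sigma n/2,\sigma n]$ has weight at most $2/(\sigma n)$. Hence $\Phi\le2n^2\sum_\sigma M(\sigma)/\sigma$. By Lemma~\ref{lem:repair}, the sum over all scales is at least $\epsilon/424$. By~\eqref{eq:trivial}, the scales $\sigma\le\epsilon/2000$ contribute at most $\epsilon/1000$.
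\end{proof}

\begin{corollary}[Removal Lemma]\label{cor:removal}
A matrix that is $\epsilon$-far from ultrametrics has $\Omega(\epsilon^2n^3)$ violating triples.
\end{corollary}
\begin{proof}
Since $M(\sigma)\le M(1)$, the sum in Lemma~\ref{lem:scales} is at most $4000\,M(1)/\epsilon$.
\end{proof}

The size of a wedge controls only the ball around its center. We now use rebasing to control the other two balls. Fix $K=2^{48}$. Call a wedge in $\cW(\sigma)$ with radius $r$ \emph{balanced at $\sigma$} if each of its ends $u$ satisfies $b(u,r)\le K\sigma n$.

\begin{lemma}[Rebasing]\label{lem:rebase}
If $\D$ is $\epsilon$-far from ultrametrics, then there is a scale $\sigma_*$ such that
\[
M(\sigma_*)\gtrsim\epsilon^{7/6}\sigma_*^{5/6},
\]
and at least half of the wedges in $\cW(\sigma_*)$ are balanced at $\sigma_*$.
\end{lemma}
\begin{proof}
Let $\sigma_*$ maximize $M(\sigma)\sigma^{-5/6}$. The maximum exists because $M(\sigma)=0$ for $\sigma<3/n$. Write $M_*=M(\sigma_*)$. For every scale $\sigma$,
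\begin{equation}\label{eq:extremal}
\frac{M(\sigma)}{\sigma}\le\frac{M_*}{\sigma_*}\Bigl(\frac{\sigma_*}{\sigma}\Bigr)^{1/6}.
\end{equation}
Summing over $\sigma>\epsilon/2000$ and applying Lemma~\ref{lem:scales} gives $\epsilon\lesssim M_*\sigma_*^{-5/6}\epsilon^{-1/6}$. This is the first assertion.

Let $\cP$ be the set of ordered pairs $(w,u)$ of distinct points for which some level $r\ge\D(w,u)$ satisfies
\[
b(w,r)\le\sigma_*n\qquad\text{and}\qquad b(u,r)>K\sigma_*n.
\]
In an unbalanced wedge of $\cW(\sigma_*)$, the center $w$ and one end form a pair of $\cP$, and the other end lies in $N_{\sigma_*}(w)$. There are thus at most $2|\cP|\sigma_*n$ unbalanced wedges.

To bound $|\cP|$, we move the center from $w$ to $u$. For each $(w,u)\in\cP$, fix a level $r$ as above, and assign the pair to the scale $\sigma$ with $\sigma n/2<b(u,r)\le\sigma n$. Then $\sigma>K\sigma_*$, and
\[
|B(u,r)\setminus B(w,r)|\ge\sigma n/2-\sigma_*n\ge\sigma n/4.
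\]
Every point $x$ of this set gives a wedge $(u,w,x)\in\cW(\sigma)$. Different pairs give different wedges. So at most $4n^2M(\sigma)/\sigma$ pairs are assigned to $\sigma$. By~\eqref{eq:extremal},
\[
|\cP|\le4n^2\,\frac{M_*}{\sigma_*}\sum_{j>48}2^{-j/6}\le\frac{n^2M_*}{4\sigma_*}.
\]
Hence at most $M_*n^3/2$ wedges of $\cW(\sigma_*)$ are unbalanced.
\end{proof}

\begin{lemma}\label{lem:family}
Suppose that $\D$ is $\epsilon$-far from ultrametrics. There are a number $\tau>0$ and a set $\cF\subseteq X^3$ of violating triples, closed under permuting coordinates, whose density $m=|\cF|/n^3$ satisfies
\begin{equation}\label{eq:params}
m\gtrsim\epsilon^2\qquad\text{and}\qquad\rho:=\tau/m\lesssim\epsilon^{-7/6}.
\end{equation}
Moreover, fixing two coordinates leaves at most $2\tau n$ members of $\cF$, and fixing one leaves at most $4\tau^2n^2$.
\end{lemma}
\begin{proof}
Take $\sigma_*$ from Lemma~\ref{lem:rebase} and set $\tau=K\sigma_*$. Let $\cF$ consist of all orderings of the wedges balanced at $\sigma_*$. Then $m\ge M(\sigma_*)/2\gtrsim\epsilon^{7/6}\sigma_*^{5/6}$, so $\rho\lesssim\epsilon^{-7/6}\sigma_*^{1/6}\le\epsilon^{-7/6}$. Comparing Lemma~\ref{lem:rebase} with~\eqref{eq:trivial} gives $\sigma_*\gtrsim\epsilon$, and hence $m\gtrsim\epsilon^2$.

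Let $(x,y,z)\in\cF$ come from a wedge of radius $r$. Each of its points is at distance at most $r$ from one of the other two, and all three balls of radius $r$ have at most $\tau n$ points. Therefore $z\in N_\tau(x)\cup N_\tau(y)$, which proves the bound for two coordinates. Also, one of $y,z$ lies in $N_\tau(x)$. So a fixed $x$ has at most $2\cdot\tau n\cdot2\tau n$ completions.
\end{proof}

For the rest of this subsection, fix $\cF,m,\tau,\rho$ as in Lemma~\ref{lem:family}. Define the \emph{load} of a point by
\[
\ell(x)=\bigl|\{(y,z):(x,y,z)\in\cF\}\bigr|/n^2.
\]
The average load is $m$, and every load is at most $\min\{1,4\tau^2\}$. Let $\alpha(x)$ be the least $\alpha\in\{1,2,4,\dots\}$ with $\ell(x)\le\alpha m$. By Markov's inequality and $m\le4\tau^2$,
\begin{equation}\label{eq:classes}
\Pr_{x\in X}[\alpha(x)=\alpha]\le\frac2\alpha\quad\text{for every }\alpha,\qquad\text{and}\qquad\alpha(x)\le\frac{8\tau^2}{m}\quad\text{for every }x.
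\end{equation}
Let $L$ be the number of values taken by $\alpha(\cdot)$. Then $L\le2+\log_2(1/m)\lesssim\log(1/\epsilon)$. Call $x$ \emph{heavy} if $\alpha(x)>\epsilon^{-2/3}$.

\subsubsection{Warm-Up: The Case of Few Heavy Points}

\begin{lemma}\label{lem:light}
If at least half of the members of $\cF$ contain no heavy point, then Algorithm~\ref{alg:main} rejects with probability at least $0.9$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:second} to those members, with $s_1=s_2=s_3=s$. Their density is $f\ge m/2$. We have $\lambda_I\le m\epsilon^{-2/3}$ for $|I|=1$, and $\lambda_I\le2\tau$ for $|I|=2$. The probability that the first $s$ points of the three lists miss this family is at most
\[
\frac{6\epsilon^{-2/3}}{s}+\frac{12\rho}{s^2}+\frac{2}{ms^3}\lesssim\frac1C,
\]
by~\eqref{eq:params}. This is at most $0.1$ when $C$ is large. Any triple found in this way has all three pairs queried, because they lie in the square.
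\end{proof}

\subsubsection{Extension to General Loads}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} solves Problem~\ref{prob:ultra} with $\cO(\epsilon^{-4/3})$ non-adaptive queries, for every $n$ and $\epsilon$.
\end{theorem}
\begin{proof}
In an ultrametric, two points joined by a path with all values below $r$ are at distance below $r$, by induction on the length of the path. So the algorithm always accepts under $\mathsf{H0}$.

Assume $\mathsf{H1}$. By Lemma~\ref{lem:light}, we may assume that at least half of the members of $\cF$ contain a heavy point. By symmetry, at least a sixth of these members $(x,y,z)$ satisfy $\alpha(x)\ge\alpha(y)\ge\alpha(z)$. The pigeonhole principle then gives $\alpha\ge\beta\ge1$, with $\alpha>\epsilon^{-2/3}$, for which
\[
\cF'=\{(x,y,z)\in\cF:\ \alpha(x)=\alpha,\ \alpha(y)=\beta,\ \alpha(z)\le\beta\}
\]
has density $f\ge m/(12L^2)$. Lemma~\ref{lem:family} and~\eqref{eq:classes} bound the parameters of $\cF'$ by
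\[
\lambda_1\le\alpha m,\qquad\lambda_2,\lambda_3\le\beta m,\qquad\lambda_{12},\lambda_{13}\le2\tau,\qquad\lambda_{23}\le2/\alpha.
\]
Choosing $x$, then $y$, then $z$ shows that $f\le(2/\alpha)(2/\beta)(2\tau)$. Combining this with the lower bound on $f$, and using~\eqref{eq:classes} once more, we obtain
\begin{equation}\label{eq:two}
\beta\le96L^2\,\frac{\rho}{\alpha}\qquad\text{and}\qquad\frac{m\rho^2}{\alpha}=\frac{\tau^2}{m\alpha}\ge\frac18.
\end{equation}

We now select a block of the staircase. Put
\[
A=10^5L^4,\qquad s_1=\lceil A\alpha\rceil,\qquad s_2=s_3=\lceil A\rho/\alpha\rceil.
\]
Since $\beta\ge1$,~\eqref{eq:two} gives $A\rho/\alpha\ge1$, so rounding up at most doubles each of these numbers. Using $\alpha>\epsilon^{-2/3}$ and~\eqref{eq:params},
\[
s_1s_2=s_1s_3\le4A^2\rho,\qquad s_2s_3\le4A^2\rho\cdot\rho\,\epsilon^{4/3}\lesssim A^2\rho.
\]
Moreover, $A^2\rho\lesssim\epsilon^{-7/6}\log^8(1/\epsilon)\lesssim\epsilon^{-5/4}$. All three products are thus at most $Q$ when $C$ is large. Consequently the algorithm queries all three pairs of every triple of distinct points in the product of the first $s_1$, $s_2$ and $s_3$ points of its lists.

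It remains to apply Lemma~\ref{lem:second} to $\cF'$ and these three prefixes. By~\eqref{eq:two}, the seven terms satisfy
\begin{align*}
\frac{\lambda_1}{fs_1}&\le\frac{12L^2}{A},&
\frac{\lambda_2}{fs_2},\ \frac{\lambda_3}{fs_3}&\le\frac{12L^2\alpha\beta}{A\rho}\le\frac{1152L^4}{A},\\
\frac{\lambda_{12}}{fs_1s_2},\ \frac{\lambda_{13}}{fs_1s_3}&\le\frac{24L^2}{A^2},&
\frac{\lambda_{23}}{fs_2s_3}&\le\frac{24L^2\alpha}{A^2m\rho^2}\le\frac{192L^2}{A^2},\\
\frac{1}{fs_1s_2s_3}&\le\frac{12L^2\alpha}{A^3m\rho^2}\le\frac{96L^2}{A^3}.
\end{align*}
Their sum is less than $0.1$. With probability at least $0.9$, the algorithm therefore observes a violating triple and rejects.
\end{proof}

\begin{remark}
One may require ultrametrics to have positive off-diagonal entries. In that case, also query $\cO(1/\epsilon)$ random pairs, reject on any value that is not positive, and run the algorithm with $\epsilon/2$. To see that this works, raise all entries of a nearby ultrametric to at least the smallest positive entry of $\D$ (or to $1$ if there is none). The result is still an ultrametric, and the only new disagreements with $\D$ are at its non-positive entries.
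\end{remark}

\subsubsection{A Computationally Efficient Algorithm}

\begin{theorem}
Algorithm~\ref{alg:main} can be implemented in $\cO(\epsilon^{-4/3}\log(1/\epsilon))$ time, when comparing two entries or two point names takes unit time.
\end{theorem}
\begin{proof}
Identify repeated sample points by sorting. Sort the queried pairs by value, and process them in batches of equal value, keeping the connected components of all earlier batches in a union--find structure. Step~3 rejects exactly when some pair in a batch has both points in one component before that batch is inserted.
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}
We use the cliques-versus-bicliques construction of Goldreich and Ron~\cite{GR}. Let $\epsilon\le1/120$ and $g=\lfloor1/(120\epsilon)\rfloor$, and let $n$ be sufficiently large in terms of $\epsilon$. Give each point an independent uniform \emph{group} in $\{1,\dots,g\}$ and \emph{side} in $\{0,1\}$. Define two random matrices with off-diagonal entries in $\{1,2\}$:
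\begin{itemize}
\item $\D_{\mathsf{yes}}(u,v)=1$ exactly when $u$ and $v$ have the same group and the same side;
\item $\D_{\mathsf{no}}(u,v)=1$ exactly when $u$ and $v$ have the same group and different sides.
\end{itemize}
The matrix $\D_{\mathsf{yes}}$ is always an ultrametric, and hence a tree metric.

\begin{lemma}\label{lem:far}
With probability at least $0.99$, $\D_{\mathsf{no}}$ is $\epsilon$-far from tree metrics, and hence from ultrametrics.
\end{lemma}
\begin{proof}
With this probability, each side of each group has between $n/(3g)$ and $n/g$ points. Fix a group. Choose two distinct random points $u,u'$ from one side and two distinct random points $v,v'$ from the other. Then $\D_{\mathsf{no}}(u,u')+\D_{\mathsf{no}}(v,v')=4$, while the other two sums in~\eqref{eq:four} equal $2$. Every tree metric must therefore differ from $\D_{\mathsf{no}}$ on one of the six pairs.

Each of the six pairs is uniform over a set of at least $n^2/(20g^2)$ pairs inside the group. By a union bound, at least $n^2/(120g^2)$ pairs inside the group must change. Summing over groups gives $n^2/(120g)\ge\epsilon n^2$.
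\end{proof}

Every violating triple of $\D_{\mathsf{no}}$ lies inside a group. The instances in this proof thus have $\cO(n^3/g^2)=\cO(\epsilon^2n^3)$ violating triples, so Corollary~\ref{cor:removal} is tight.

\begin{theorem}\label{thm:lower}
Let $\epsilon\le1/120$ and let $n$ be sufficiently large. A non-adaptive tester for ultrametrics or for tree metrics needs $\Omega(\epsilon^{-4/3})$ queries, even if it may err with probability $1/3$ on both sides.
\end{theorem}
\begin{proof}
Fix the random choices of a tester that makes $q\le g^{4/3}/50$ queries, and view its queries as a graph $\Gamma$. Let $\Gamma'$ be the subgraph of edges that lie inside a group. Condition on the groups, and suppose that $\Gamma'$ is a forest. The indicators that its edges join different sides are then independent and uniform. So the answers have the same distribution under $\D_{\mathsf{yes}}$ and $\D_{\mathsf{no}}$.

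Let $\mathbf A$ be the adjacency matrix of $\Gamma$. For $k\ge3$, the number of $k$-cycles in $\Gamma$ is at most $\operatorname{tr}(\mathbf A^k)\le\operatorname{tr}(\mathbf A^2)^{k/2}\le(2q)^{k/2}$. Each lies inside one group with probability $g^{1-k}$. Hence $\Gamma'$ has a cycle with probability at most
\[
\sum_{k\ge3}(2q)^{k/2}g^{1-k}\le\sum_{k\ge3}5^{-k}g^{1-k/3}\le0.01.
\]
The two acceptance probabilities differ by at most $0.01$. By Lemma~\ref{lem:far}, a correct tester separates them by at least $1/3-0.01$, a contradiction.
\end{proof}

\section{Adaptive Ultrametric Testing}\label{sec:adaptive}

\subsection{Upper Bounds}
An adaptive algorithm can first locate points in a small ball and then query the distance between them. Rebasing is unnecessary here, because only the ball around the center matters.

\begin{algorithm}[ht]
\caption{Two-round testing of ultrametrics}\label{alg:adaptive}
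\begin{algorithmic}[1]
\For{each scale $\sigma>\epsilon/2000$, in $\lceil10^5\sigma/\epsilon\rceil$ independent trials}
\State Draw a uniform point $w$ and two lists, each of $1/\sigma$ independent uniform points.
\State If either list contains $w$, end the trial.
\State \emph{Round 1:} query the distance from $w$ to every listed point.
\State Let $u$ and $v$ be points nearest to $w$ in the first and second list, respectively.
\State \emph{Round 2:} if $u\ne v$, query $\D(u,v)$.
\EndFor
\State Reject if $(w,u,v)$ is a wedge in some trial. Otherwise accept.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:adaptive}
Algorithm~\ref{alg:adaptive} solves Problem~\ref{prob:ultra} with $\cO(\epsilon^{-1}\log(1/\epsilon))$ queries in two rounds.
\end{theorem}
\begin{proof}
The trials run in parallel. Each of the $\cO(\log(1/\epsilon))$ scales uses $\cO((\sigma/\epsilon+1)/\sigma)=\cO(1/\epsilon)$ queries. An ultrametric has no wedges, so it is always accepted.

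Assume $\mathsf{H1}$. Fix a scale $\sigma$, a center $w$, and a point $u\in N_\sigma(w)\setminus\{w\}$. Suppose that one position of a list holds $u$ and all other positions lie outside $N_\sigma(w)$. Then the list avoids $w$, and $u$ is its unique nearest point. This event has probability at least
\[
\frac1\sigma\cdot\frac1n\cdot(1-\sigma)^{1/\sigma-1}\ge\frac1{e\sigma n},
\]
where the power is read as $1$ when $\sigma=1$. Since the lists are independent, a trial selects each wedge of $\cW(\sigma)$ with probability at least $1/(e^2\sigma^2n^3)$. It therefore finds a wedge with probability at least $M(\sigma)/(e^2\sigma^2)$. By Lemma~\ref{lem:scales}, all trials fail with probability at most
\[
\exp\Bigl(-\frac{10^5}{e^2\epsilon}\sum_{\sigma>\epsilon/2000}\frac{M(\sigma)}{\sigma}\Bigr)\le\exp(-100/e^2)<0.1.\qedhere
\]
\end{proof}

\subsection{Lower Bounds}
The following bound is standard.

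\begin{theorem}\label{thm:adaptivelower}
Under the assumptions of Theorem~\ref{thm:lower}, an adaptive tester for ultrametrics or for tree metrics needs $\Omega(1/\epsilon)$ queries, even with two-sided error.
\end{theorem}
\begin{proof}
Compare $\D_{\mathsf{no}}$ with the ultrametric whose off-diagonal entries all equal $2$. Fix the random choices of the tester, and consider the $q$ queries it makes on this ultrametric. Each has answer $1$ in $\D_{\mathsf{no}}$ with probability $1/(2g)$. The two runs coincide except with probability $q/(2g)$, so Lemma~\ref{lem:far} forces $q=\Omega(g)$.
\end{proof}

\section{Testing of Tree Metrics}\label{sec:tree}

\begin{problem}[Tree Metric Testing with Parameter $(n,\epsilon)$]\label{prob:tree}
A nonnegative symmetric matrix $\D\in\mathbb R^{n\times n}$ with zero diagonal is promised to satisfy one of the following:
\begin{itemize}
\item[$\mathsf{H0.}$] $\D$ is a tree metric;
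\item[$\mathsf{H1.}$] $\D$ is $\epsilon$-far from tree metrics.
\end{itemize}
Accept always under $\mathsf{H0}$, and reject with probability at least $0.9$ under $\mathsf{H1}$.
\end{problem}

We reduce to ultrametrics by rooting the tree, a classical device in tree fitting~\cite{ABFPT,Kip}. Fix any point $o\in X$ and put $h(u)=\D(o,u)$. Define the Gromov products
\[
\G(u,v)=\tfrac12\bigl(h(u)+h(v)-\D(u,v)\bigr)\qquad(u\ne v),
\]
and set the diagonal of $\G$ to zero. Call a pair $\{u,v\}$ \emph{admissible} if $0\le\G(u,v)\le\min\{h(u),h(v)\}$. The next lemma makes no assumption that the row of $o$ is uncorrupted.

\begin{lemma}\label{lem:root}
If $\D$ is a tree metric, then $-\G$ is an ultrametric and all pairs are admissible. If $\D$ is $\epsilon$-far from tree metrics, then $-\G$ is $\epsilon/2$-far from ultrametrics or at least $\epsilon n^2/2$ pairs are inadmissible.
\end{lemma}
\begin{proof}
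Let $\D$ be a tree metric. Admissibility follows from the triangle inequality. Apply~\eqref{eq:four} to $u,v,w,o$ and subtract $h(u)+h(v)+h(w)$ from both sides. For distinct $u,v,w$, this gives
\begin{equation}\label{eq:min}
\G(u,v)\ge\min\{\G(u,w),\G(w,v)\},
\end{equation}
which says that $-\G$ is an ultrametric.

For the second assertion, suppose that neither alternative holds. Let $\G_1$ satisfy~\eqref{eq:min} and differ from $\G$ on fewer than $\epsilon n^2/2$ pairs. Put
\[
\G'(u,v)=\min\bigl\{\max\{\G_1(u,v),0\},\ h(u),\ h(v)\bigr\}\qquad(u\ne v).
\]
Both truncations preserve~\eqref{eq:min}, and $0\le\G'(u,v)\le\min\{h(u),h(v)\}$ for all pairs. Also, $\G'$ equals $\G$ on every admissible pair on which $\G_1$ does. So $\G'$ and $\G$ differ on fewer than $\epsilon n^2$ pairs.

Take a segment $[0,h(u)]$ for each point $u$. Glue the segments of $u$ and $v$ along $[0,\G'(u,v)]$. By~\eqref{eq:min} for $\G'$, this identification is transitive. It produces a rooted tree in which the two segments share exactly their initial part of length $\G'(u,v)$. Map $u$ to the far end of its segment. The resulting tree metric is $h(u)+h(v)-2\G'(u,v)$, and it equals $\D(u,v)$ wherever $\G'(u,v)=\G(u,v)$. Thus $\D$ is not $\epsilon$-far from tree metrics.
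\end{proof}

\begin{theorem}\label{thm:tree}
Problem~\ref{prob:tree} can be solved with $\cO(\epsilon^{-4/3})$ non-adaptive queries, or with $\cO(\epsilon^{-1}\log(1/\epsilon))$ queries in two rounds. For $\epsilon\le1/120$ and sufficiently large $n$, non-adaptive testers need $\Omega(\epsilon^{-4/3})$ queries and adaptive testers need $\Omega(1/\epsilon)$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:main} or Algorithm~\ref{alg:adaptive} on $-\G$ with parameter $\epsilon/2$. In parallel, check $\lceil3/\epsilon\rceil$ independent uniform pairs for admissibility, and reject if either part rejects. An entry of $\G$ depends on at most three entries of $\D$ at known positions, so the simulation adds no rounds.

By Lemma~\ref{lem:root}, tree metrics are always accepted. Under $\mathsf{H1}$, either the ultrametric tester rejects with probability at least $0.9$, or at least an $\epsilon$-fraction of all pairs is inadmissible. In the second case the additional check rejects with probability at least $1-e^{-3}>0.9$. The lower bounds are Theorems~\ref{thm:lower} and~\ref{thm:adaptivelower}.
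\end{proof}

\appendix
\section{Other Related Works}

\head{Property Testing of Metrics.}
Parnas and Ron~\cite{PR} also tested embeddability in low-dimensional Euclidean space, and Krauthgamer and Sasson~\cite{KS} improved that bound. Onak~\cite{Onak} studied ultrametrics and tree metrics when distance is measured in modified points and not in modified entries. For general metrics, Bao, Kannan, and Waingarten~\cite{BKW} gave a tester with $\cO(n^{2/3}/\epsilon^{4/3})$ queries, also analyzed through the variance of a count of violating triangles. Tan and Teske~\cite{TT} study which metric properties admit one-sided testers.

\head{Fitting with Few Disagreements.}
The least number of entries that must change to obtain an ultrametric or a tree metric can be approximated within a constant factor in polynomial time~\cite{CFLM,Kip,CG}. The problem has also been studied in data streams~\cite{CDKP} and in parameterized complexity~\cite{FGM}. Those algorithms see the whole matrix. In contrast, the repair in Lemma~\ref{lem:repair} appears only in our analysis, and the testers never compute it.

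\end{document}
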